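# A classification-free proof of the closure theorem for second-order superintegrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalnins and Miller proved that a free triplet on a surface of constant curvature extends to a superintegrable system with potential if and only if it forms a free quadratic algebra. Their proof compares two classifications. We give a short direct proof that works on every surface. Its main step identifies $\{L_1,L_2\}^2$ with the determinant of a symmetric $3\times3$ matrix.

## 1. The theorem

All objects are holomorphic on a small polydisc. We shrink the polydisc, and move it off proper analytic subsets, whenever convenient. Thus potentials may have singularities, as in [1].

Let $H$ be the geodesic Hamiltonian of a complex Riemannian surface. A **free triplet** consists of linearly independent quadratic forms $H,L_1,L_2$ in the momenta with $\{H,L_i\}=0$. We do not need functional independence, so the triplet $\tilde E_{3'}$ of [1] is included. Put $R=\{L_1,L_2\}$.

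A potential $V$ is **compatible** with $L$ if $\{H+V,L+W\}=0$ for some function $W$ on the surface. Let $\mathcal V$ be the space of potentials compatible with both $L_1$ and $L_2$. The triplet **extends to a superintegrable system** if $\mathcal V$ contains a nonconstant function. The extended integrals are then automatically functionally independent (§2).

The triplet forms a **free nondegenerate quadratic algebra** if
$$R^2=F(H,L_1,L_2)\quad\text{for a cubic form }F\text{ with constant coefficients.}\tag{N}$$
The other relations required in [1], that the $\{L_i,R\}$ be quadratic in the generators, follow by bracketing (N) with $L_i$.

Now let $X$ be a Killing vector, viewed as a linear integral, such that $\mathcal K=\langle X^2,H,L_1,L_2\rangle$ is four-dimensional. The triplet forms a **free degenerate quadratic algebra** with $X$ if
$$\{X,\mathcal K\}\subset\mathcal K,\qquad R\in X\mathcal K,\qquad G(X^2,H,L_1,L_2)=0\tag{D}$$
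for some nonzero quadratic form $G$. This condition depends only on $X$ and $\mathcal K$.

**Theorem 1 (closure theorem).** *On any surface, a free triplet extends to a superintegrable system if and only if it forms a free quadratic algebra, nondegenerate or degenerate. More precisely:*

**(a)** *(N) holds if and only if $\dim\mathcal V\ge4$. The dimension is then exactly $4$, except for the triplet $\tilde E_{15}$, where it is infinite.*

**(b)** *For $X$ as above, (D) holds if and only if some nonconstant $V\in\mathcal V$ satisfies $\{X,V\}=0$. This $V$ is unique up to scale and an additive constant.*

**(c)** *If $1<\dim\mathcal V<4$, then $X$ and $V$ as in (b) exist, and $\dim\mathcal V=2$.*

Since $\mathcal V$ is determined by the triplet, this gives the one-to-one correspondence of [1] between free quadratic algebras and systems with potential. The quantum version is proved in §6.

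### Previous results

For constant curvature the theorem is due to Kalnins and Miller [1, Theorems 1 and 2]. They classify the free quadratic algebras, obtaining 30 conjugacy classes, and match these with the separately obtained classification of superintegrable systems [2, 3]. They say that they expect a more compact, direct proof. Heinonen, Kalnins, Miller and Subag [4] added the four Darboux spaces, quoting [1] for constant curvature.

For the implication from potentials to closure there is also a structure theory [5, 6], and the integrability conditions for potentials are analysed further in [7, 8]. I know of no earlier proof of the implication from closure to potentials that avoids classification.

### What is new

Both implications are proved here without either classification, without computer algebra and without a curvature hypothesis. The classical proof (§§2–5) uses nothing beyond the Poincaré lemma and the existence theorems for linear ODEs and flat connections.

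The idea is as follows. The triplet defines a connection whose curvature $Y$ obstructs the existence of potentials. A determinant $\Phi$ expresses $R^2$ as a cubic in $H,L_1,L_2$ with *variable* coefficients, and $d\Phi$ is proportional to $Y$. We never need to compute $Y$.

The prolongation in §3.2 is the classical one for R. Liouville's metrisability equation [9, 10], and we rederive it. The determinant of the prolonged solution occurs in projective geometry as a scalar curvature [11]. Passing to an auxiliary geometry is in the spirit of Koenigs' duality; see [6, §2], which also contains a relative of our equation (9). Projectively flat connections are attached to superintegrable systems in [12].

## 2. Null coordinates

Choose coordinates $z,w$, with momenta $p,q$, in which $H=pq/\lambda$. We may still reparametrise $z$ and $w$ separately, or exchange them. Our convention is $\{p,z\}=1$, so
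$$\lambda\{H,\cdot\}=q\partial_z+p\partial_w+H(\lambda_z\partial_p+\lambda_w\partial_q).$$
Comparing coefficients shows that $\xi p+\zeta q$ is a Killing vector exactly when
$$\xi_w=\zeta_z=(\lambda\xi)_z+(\lambda\zeta)_w=0.\tag{1}$$
Likewise, $L=ap^2+bH+cq^2$ commutes with $H$ exactly when $a=a(z)$, $c=c(w)$ and $db=-\vartheta_L(\lambda)$, where
$$\vartheta_L(U)=(2cU_w+c'U)\,dz+(2aU_z+a'U)\,dw .$$
The equation $\{H+V,L+W\}=0$ then reads
$$dW=b\,dV+2\lambda(cV_w\,dz+aV_z\,dw),\quad\text{that is,}\quad d(W-bV)=\vartheta_L(\lambda V).$$
So $V$ is compatible with $L$ exactly when $\vartheta_L(\lambda V)$ is closed. As $\vartheta_L(\lambda)$ is closed, this is the Bertrand–Darboux equation
$$2a(\lambda^2V_z)_z+3a'\lambda^2V_z=2c(\lambda^2V_w)_w+3c'\lambda^2V_w.\tag{2}$$

For a triplet put $A=(a_1,a_2)$, $C=(c_1,c_2)$ and $\Delta=[A,C]$, where $[\cdot,\cdot]$ is the $2\times2$ determinant. Then
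$$\tfrac12R=[A,A']\,p^3-\frac{(\lambda^2\Delta)_w}{\lambda^2}\,p^2q+\frac{(\lambda^2\Delta)_z}{\lambda^2}\,pq^2+[C,C']\,q^3.\tag{3}$$
To check this at a point, subtract constant multiples of $H$ so that $B=(b_1,b_2)$ vanishes there. Then $\frac12R=p[A,A'p^2+B_zH]+q[C,C'q^2+B_wH]$, and one substitutes $db_i=-\vartheta_{L_i}(\lambda)$. In the same way,
$$\{L_1+W_1,L_2+W_2\}=R+4\lambda\Delta(pV_w-qV_z).\tag{4}$$

**The exceptional case $\Delta\equiv0$.** If neither $A(z)$ nor $C(w)$ vanished identically, both would be multiples of one constant vector. A nontrivial combination of $L_1,L_2$ would then be a constant multiple of $H$, which is impossible. So we may assume $C=0$ and, after reparametrising, $a_1=1$ and $a_2'\ne0$.

Closedness of the $\vartheta_{L_i}(\lambda)$ gives $\lambda_{zz}=0$ and $3a_2'\lambda_z+a_2''\lambda=0$. Hence $\lambda$ is a function of $z$ times a function of $w$, and a new reparametrisation makes $\lambda=1$. Now $a_i''=0$, so the triplet is spanned by
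$$H=pq,\qquad L_1=p^2,\qquad L_2=pJ,\qquad\text{where } J=zp-wq.$$
This is $\tilde E_{15}$. Here $R^2=4L_1^3$, and every $V(w)$ lies in $\mathcal V$. So (a) holds and (c) is vacuous.

In all cases the bracket (4) is nonzero for nonconstant $V$. Since both its arguments commute with $H+V$, the three extended integrals are functionally independent.

## 3. Proof of (a)

Assume $\Delta\neq0$, and define $\alpha,\beta,\gamma,\delta$ by
$$A'=\alpha A+\beta C,\qquad C'=\gamma A+\delta C.$$
Then $d\log\Delta=\alpha\,dz+\delta\,dw$, $[A,A']=\beta\Delta$ and $[C,C']=-\gamma\Delta$.

### 3.1 Potentials as symmetric matrices

We have $U/\lambda\in\mathcal V$ exactly when both forms $\vartheta_{L_i}(U)$ have primitives. Write these primitives as $a_is+c_it$. Comparing coefficients of $A$ and $C$ in $d(a_is+c_it)=\vartheta_{L_i}(U)$ gives
$$\begin{aligned}s_z&=\gamma U-\alpha s,&\qquad s_w&=2U_z+\alpha U-\gamma t,\\ t_w&=\beta U-\delta t,& t_z&=2U_w+\delta U-\beta s.\end{aligned}\tag{5}$$
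The space $\mathcal S$ of solutions $(s,U,t)$ has dimension $\dim\mathcal V+2$, because of the two constants of integration. Put
$$\sigma=\Delta\begin{pmatrix}t&U\\U&s\end{pmatrix},\qquad \omega=-\frac12\begin{pmatrix}\alpha\,dz&\beta\,dw\\ \gamma\,dz&\delta\,dw\end{pmatrix},\qquad\theta=\begin{pmatrix}dz\\dw\end{pmatrix}.$$
Entry by entry, (5) says that
$$d\sigma+\omega\sigma+\sigma\omega^T=\theta\mu^T+\mu\theta^T\tag{6}$$
for some column $\mu$, necessarily $\mu=\frac\Delta2(t_z,s_w)^T$.

### 3.2 Prolongation

Every $2\times2$ matrix of 2-forms equals $\theta\wedge\pi$ for a unique row $\pi$ of 1-forms. Define $\pi$ by $\theta\wedge\pi=d\omega+\omega\wedge\omega$, and put
$$\Omega=\begin{pmatrix}\omega&-\theta\\ \pi&0\end{pmatrix},\qquad M=\begin{pmatrix}\sigma&\mu\\ \mu^T&\rho\end{pmatrix},\qquad DM=dM+\Omega M+M\Omega^T.$$
We have $\omega\wedge\theta=0$, and $\operatorname{tr}\Omega=-\frac12d\log\Delta$ is closed. Hence the curvature has the form
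$$\kappa=d\Omega+\Omega\wedge\Omega=\begin{pmatrix}0&0\\Y&0\end{pmatrix}dz\wedge dw,\qquad Y=(Y_1,Y_2).$$
On a symmetric matrix $N$ of 1-forms, $DN=dN+\Omega\wedge N+(\Omega\wedge N)^T$. As usual, $D^2M=\kappa M+M\kappa^T$.

Equation (6) says that $DM=\begin{pmatrix}0&\nu\\ \nu^T&\eta\end{pmatrix}$ for some $\nu$ and $\eta$. The upper left block of $D^2M$ then gives $\theta_i\wedge\nu_j+\theta_j\wedge\nu_i=0$, so $\nu$ is a function times $\theta$. Since $\rho$ enters $\nu$ through the term $-\rho\theta$, exactly one choice of $\rho$ makes $\nu=0$.

With this choice, $M$ depends linearly on the solution. The remaining blocks of $D^2M$ give
$$DM=\operatorname{diag}(0,0,\eta),\qquad \eta\wedge\theta=\sigma Y^T\,dz\wedge dw,\tag{7}$$
$$d\eta=2Y\mu\;dz\wedge dw.\tag{8}$$
Write $\Delta Y=(m,n)$. Then $\eta=(Um+sn)\,dz-(tm+Un)\,dw$, and by (5) equation (8) becomes
$$(m_z-2\gamma n)t+(n_w-2\beta m)s+(m_w+n_z+2\delta m+2\alpha n)U+5(mU_w+nU_z)=0.\tag{9}$$

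**Lemma 2.** *If $Y=0$, then $\dim\mathcal V=4$. If $\dim\mathcal V\ge4$, then $Y=0$.*

*Proof.* If $Y=0$, then $\mathcal S$ is the space of parallel sections of the flat connection $D$, so $\dim\mathcal S=6$.

In general (7) expresses $dM$ linearly through $M$, so a solution is determined by the value of $M$ at any one point. If $\dim\mathcal S\ge6$, every value occurs. We can then take $s=t=U=0$ and $dU$ arbitrary at that point, and (9) gives $m=n=0$. ∎

### 3.3 The determinant

The next lemma completes the proof of (a).

**Lemma 3.** *(N) holds if and only if $Y=0$.*

*Proof.* Constant potentials always lie in $\mathcal V$. So each $\ell=(h,\ell_1,\ell_2)\in\mathbb C^3$ gives a solution of (5):
$$U=h\lambda,\qquad a_is+c_it=\ell_i-b_ih.$$
For these solutions put
$$Q=st-U^2,\qquad \Phi=-16\,\Delta^{-1}\det M.$$
These are a quadratic and a cubic form in $\ell$, with coefficients depending on $(z,w)$. Derivatives below are taken at fixed $\ell$.

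Jacobi's formula and (7) give $d\det M=-2\operatorname{tr}\Omega\,\det M+\eta\det\sigma$. That is,
$$d\Phi=-16\,\Delta\,Q\,\eta.\tag{10}$$

At each point, $\ell\mapsto(s,U,t)$ is a linear isomorphism, and it sends $\ell=(H,L_1,L_2)(p,q)$ to $(p^2,pq,q^2)$. So the values of $(H,L_1,L_2)$ over that point fill the cone $Q=0$. On this cone, comparing (5) with (3) gives
$$R=2\Delta(qs_w-pt_z).$$
Now $\det M=\rho\det\sigma-\mu^T\operatorname{adj}(\sigma)\mu$, which on the cone equals $-\frac14\Delta^3(qs_w-pt_z)^2$. Also $Q_z=-\alpha Q+st_z-Us_w$ by (5). Therefore
$$\Phi=R^2\quad\text{and}\quad Q_z=-\frac{pR}{2\Delta}\qquad\text{at }\ell=(H,L_1,L_2).\tag{11}$$

If $Y=0$, then $\eta=0$. By (10), $\Phi$ has constant coefficients, and (11) gives (N).

Conversely, assume (N) with $R\not\equiv0$. Then $\Phi-F$ vanishes on the cone, so $\Phi-F=QT$ with $T$ linear in $\ell$. Differentiate in $z$ and restrict to the cone. By (10) we get $Q_zT=0$ there, so $T=0$ by (11). Thus $\Phi=F$ has constant coefficients, and (10) gives $\eta=0$ for every $\ell$. By (7), $\sigma Y^T=0$ for every symmetric $\sigma$, so $Y=0$.

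Finally, if $R\equiv0$, then $\beta=\gamma=0$ by (3), so $\alpha=\alpha(z)$ and $\delta=\delta(w)$. Then $\omega$ is diagonal and closed, whence $\pi=0$ and $Y=0$. ∎

## 4. Proof of (b)

Condition (D) implies that $X$ divides $R$. We show that this divisibility yields the potential, and that the potential yields (D). By (1), we can choose coordinates in which $X=p-q$ or $X=p$.

### The case $X=p-q$

Put $z=y+x$ and $w=y-x$. Then $X=p_x$ and $\lambda=\lambda(y)$. To a quadratic integral $L$ attach the function $f=a-c$. It satisfies $f_{xx}=f_{yy}$, and it vanishes exactly when $L\in\langle X^2,H\rangle$. The function attached to $\{X,L\}$ is $f_x$.

For nonconstant $V(y)$, equation (2) reads $(f^3\lambda^2V')_y=0$. So $V$ is compatible with $L$ exactly when
$$f=\phi(x)\psi(y)\ \text{ for some }\phi,\qquad\text{where }\psi=(\lambda^2V')^{-1/3}.\tag{12}$$

*Suppose $X$ divides $R$.* Setting $p=q=1$ in (3) gives
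$$0=[A-C,A'-C']=f_1\partial_yf_2-f_2\partial_yf_1.$$
Hence $f_2=r(x)f_1$ with $r$ nonconstant. The wave equations for $f_1$ and $f_2$ give $r''f_1+2r'\partial_xf_1=0$, so $f_1=(r')^{-1/2}\psi(y)$ for some $\psi$. By (12), the invariant potentials in $\mathcal V$ are exactly those with $V'=\text{const}\cdot\lambda^{-2}\psi^{-3}$.

*Suppose $V$ exists.* In (12) the wave equation forces $\phi''=k\phi$, where $k=\psi''/\psi$ is constant. This ODE has a two-dimensional solution space. So $\mathcal K$ consists of all quadratic integrals compatible with $V$. It is therefore preserved by $\{X,\cdot\}$ and by the reflection $x\mapsto-x$, which sends $\phi(x)$ to $-\phi(-x)$.

Choose $K_1\in\mathcal K$ with $\phi$ odd and nonzero. After averaging, $K_1$ is even under the reflection. Then $K_2=\{X,K_1\}$ is odd, the elements $X^2,H,K_1,K_2$ form a basis of $\mathcal K$, and $\{X,K_2\}=kK_1+K_0$ with $K_0\in\langle X^2,H\rangle$. The quartic integral
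$$I=K_2^2-kK_1^2-2K_0K_1$$
is even and satisfies $\partial_xI=0$. So it is a quadratic form in $p_x^2=X^2$ and $p_y^2=X^2+4\lambda H$, hence in $X^2$ and $H$, with coefficients depending only on $y$. Since $\{H,I\}=0$, these coefficients are constant.

Thus $K_2^2=G_0(X^2,H,K_1)$ for a quadratic form $G_0$. Bracketing with $K_1$ and cancelling $2K_2$ gives $\{K_1,K_2\}=-X\,\partial_1G_0\in X\mathcal K$. This proves (D).

### The case $X=p$

Here $\lambda_z=0$, so we may take $\lambda=1$. Closedness of $\vartheta_L(1)$ says $a''=c''=\text{const}$. The quadratic integrals are therefore spanned by $H,p^2,pJ$, which span those with $c=0$, together with $J^2,qJ,q^2$. In particular $C\neq0$, because $\dim\mathcal K=4$.

For $V(w)$, equation (2) reads $2cV''+3c'V'=0$. So a nonconstant invariant potential exists exactly when $c_1,c_2$ are linearly dependent, and then $V'$ is unique up to scale. By (3), this is also the condition for $p$ to divide $R$.

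When the condition holds, $\mathcal K$ again consists of all quadratic integrals compatible with $V$. It has a basis $X^2$, $H$, $K_1=pJ$, $K_2=g(J,q)$, where $g$ is a quadratic form. From $\{p,J\}=p$ and $\{J,q\}=q$ we get (D):
$$\{X,K_1\}=X^2,\qquad\{X,K_2\}=(\partial_1g)(K_1,H),$$
$$\{K_1,K_2\}=2XK_2,\qquad X^2K_2=g(K_1,H).\qquad∎$$

## 5. Proof of (c)

Here $\Delta\ne0$ by §2, and $(m,n)\ne0$ by Lemma 2.

**Constructing $X$.** In the solutions of (5) with $U=0$, the values of $s$ and $t$ at a point are arbitrary. So (9) gives
$$m_z=2\gamma n,\qquad n_w=2\beta m.$$
What remains of (9) says that $V^5\tau$ is closed for every $V\in\mathcal V$, where
$$\tau=\Delta^2\lambda^5(m\,dz-n\,dw).$$
Taking $V=1$ gives $d\tau=0$. Hence $dV\wedge\tau=0$ for every $V\in\mathcal V$.

Fix a nonconstant $V\in\mathcal V$. Then $\tau=\chi\,dV$, where $\chi$ is a nonzero function of $V$. The equation $m_z=2\gamma n$ and the coefficient of $A$ in (2) read
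$$(\chi\lambda^{-5}V_z)_z=2\chi\lambda^{-5}(\alpha V_z-\gamma V_w),\qquad 2(\lambda^2V_z)_z=-3\lambda^2(\alpha V_z-\gamma V_w).$$
Eliminating $\alpha V_z-\gamma V_w$ gives
$$7V_{zz}+\Big(3\frac{\chi_z}{\chi}-7\frac{\lambda_z}{\lambda}\Big)V_z=0,\quad\text{that is,}\quad(\chi^{3/7}V_z/\lambda)_z=0.$$
Symmetrically, $(\chi^{3/7}V_w/\lambda)_w=0$. Since $\chi^{3/7}dV$ is closed, (1) shows that
$$X=\chi^{3/7}\lambda^{-1}(V_w\,p-V_z\,q)$$
is a Killing vector. It annihilates $\tau$, hence every element of $\mathcal V$.

**Independence of $X^2$.** Suppose $X^2\in\langle H,L_1,L_2\rangle$, say $L_1=X^2$. In the coordinates of §4 we find an element of $\mathcal V$ that $X$ does not annihilate, which is a contradiction.

- If $X=p-q$ and $U=U(x)$, closedness of $\vartheta_L(U)$ reads $fU''+3f_xU'+2f_{xx}U=0$. This is vacuous for $L_1$. For $L_2$ it is, by (12), an ODE in $x$. Take $U/\lambda$ for a nonconstant solution $U$.
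- If $X=p$, try the potential $zv_1(w)+v_0(w)$. Equation (2) is vacuous for $L_1$. For $L_2$ we have $c_2\ne0$ and $a_2'$ affine in $z$, so (2) is a pair of linear ODEs giving $v_1''$ and $v_0''$. Take a solution with $v_1\ne0$.

So $X$ and $V$ are as in (b), and the uniqueness statement there gives $\dim\mathcal V=2$. **This completes the proof of Theorem 1.** ∎

## 6. The quantum closure theorem

Put $\widehat L=\nabla_iL^{ij}\nabla_j$ and $\widehat X=X^i\partial_i$. We use one standard fact [13]: on a surface, $[\widehat H+V,\widehat L+W]=0$ if and only if $\{H+V,L+W\}=0$. In this section square brackets denote commutators. Classical and quantum triplets thus have the same space $\mathcal V$.

Free quantum quadratic algebras are defined by the relations of §1, including those for $\{L_i,R\}$. Brackets become commutators, products are symmetrised, and lower-order terms in the generators are allowed.

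**Theorem 4.** *Theorem 1 also holds for quantum free triplets.*

Principal symbols turn quantum relations into classical ones. So it suffices to lift the classical relations to operators. For the nondegenerate case we use a lemma.

Suppose $\dim\mathcal V=4$, and fix a point $o$ with $\Delta(o)\neq0$. Let $\mathcal V_0=\{V\in\mathcal V:V(o)=0\}$, normalise $W_i(o)=0$, and put $\mathbf L=(H+V,L_1+W_1,L_2+W_2)$. Give the momenta weight 1, and the linear coordinates on $\mathcal V_0$ weight 2.

**Lemma 5.** *Let $I$ be polynomial in the momenta and in the coordinates on $\mathcal V_0$, homogeneous of weight $2d$, with $\{H+V,I\}=0$. Then $I$ is a form of degree $d$, with constant coefficients, in $\mathbf L$ and those coordinates.*

*Proof.* Since $M(o)$ is arbitrary, the condition $dV(o)=0$ defines a line in $\mathcal V_0\cong\mathbb C^3$. Take $V$ off this line, and a constant covector $v$ independent of $dV(o)$. The hypersurface $(p,q)=uv$, $u\in\mathbb C$, is transverse to the flow of $H+V$ at the phase point $(o,0)$. On it, $I$ and $\mathbf L$ are holomorphic in $(z,w,u^2)$.

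The map $(z,w,u^2)\mapsto\mathbf L$ is invertible near $(o,0)$. Indeed, if a combination $L+W$ of its components has zero differential there, then $L(dV,\cdot)=0$ and $L(v,v)=0$ at $o$. So $L$ vanishes at $o$, and the combination is trivial because $\Delta(o)\ne0$.

Since $I$ and $\mathbf L$ are constant along the flow, $I=\Psi(\mathbf L,V)$ for a unique holomorphic germ $\Psi$ at $(0,V)$. By uniqueness, its Taylor coefficients in $\mathbf L$ are holomorphic on the complement of the line, and those of order $j$ are homogeneous of degree $d-j$. By Hartogs' theorem they extend to $\mathcal V_0$. So they are polynomials, and they vanish for $j>d$. ∎

*Proof of Theorem 4.*

*Nondegenerate case.* Let $P$ be a formally self-adjoint operator that depends polynomially on $V\in\mathcal V_0$ and commutes with $\widehat H+V$. Its symbol of top weight has even weight and satisfies the hypotheses of Lemma 5. Subtracting the corresponding symmetrised polynomial in the generators lowers the weight. By induction, $P$ is such a polynomial. Apply this to the square of $[\widehat L_1+W_1,\widehat L_2+W_2]$ and to its commutators with the $\widehat L_i+W_i$. Then set $V=0$.

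*The triplet $\tilde E_{15}$.* The relations follow from $\widehat L_1=\partial_z^2$ and $[\partial_z^k,\widehat L_2]=k\,\partial_z^{k+1}$.

*Degenerate case.* Substitute $\widehat X$, $\widehat H+\varepsilon V$ and $\widehat L_i+\varepsilon W_i$ into a symmetrised relation of (D). The difference $P_\varepsilon$ of the two sides commutes with $\widehat H+\varepsilon V$, and its leading symbol cancels. It is therefore self-adjoint of order at most 2, or skew-adjoint of order at most 1.

Let $\varepsilon\ne0$. In the first case $P_\varepsilon$ is a combination of $1$, $\widehat X^2$ and the second-order generators, because $\mathcal K$ contains every quadratic integral compatible with $V$ (§4). In the second case $P_\varepsilon$ is a Killing vector annihilating $V$. It is then parallel to $\widehat X$, hence a constant multiple of it. Letting $\varepsilon\to0$ gives the free relations. ∎

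## References

1. E. G. Kalnins, W. Miller Jr., *Quadratic algebra contractions and 2nd order superintegrable systems*, Anal. Appl. 12 (2014); arXiv:1401.0830.
2. E. G. Kalnins, J. M. Kress, G. S. Pogosyan, W. Miller Jr., *Completeness of superintegrability in two-dimensional constant curvature spaces*, J. Phys. A 34 (2001), 4705.
3. J. M. Kress, *Equivalence of superintegrable systems in two dimensions*, Phys. Atomic Nuclei 70 (2007), 560–566.
4. R. Heinonen, E. G. Kalnins, W. Miller Jr., E. Subag, *Structure relations and Darboux contractions for 2D 2nd order superintegrable systems*, SIGMA 11 (2015), 043.
5. E. G. Kalnins, J. M. Kress, W. Miller Jr., *Second order superintegrable systems in conformally flat spaces. I*, J. Math. Phys. 46 (2005), 053509.
6. E. G. Kalnins, J. M. Kress, W. Miller Jr., S. Post, *Structure theory for second order 2D superintegrable systems with 1-parameter potentials*, SIGMA 5 (2009), 008.
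7. J. Kress, K. Schöbel, *An algebraic geometric classification of superintegrable systems in the Euclidean plane*, arXiv:1602.07890.
8. J. Kress, K. Schöbel, A. Vollmer, *Superintegrable systems on conformal surfaces*, arXiv:2403.09191.
9. M. Eastwood, V. Matveev, *Metric connections in projective differential geometry*, IMA Vol. Math. Appl. 144 (2008), 339–350.
10. R. Bryant, M. Dunajski, M. Eastwood, *Metrisability of two-dimensional projective structures*, J. Differential Geom. 83 (2009), 465–499.
11. A. Čap, A. R. Gover, *Scalar curvature and projective compactness*, J. Geom. Phys. 98 (2015), 475–481.
12. A. Vollmer, *Torsion-free connections of second-order maximally superintegrable systems*, arXiv:2403.08509.
13. E. G. Kalnins, J. M. Kress, W. Miller Jr., *Second order superintegrable systems in conformally flat spaces. V*, J. Math. Phys. 47 (2006), 093501.
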